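# Bryant surfaces with prescribed asymptotics and proper CMC-1 faces in de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every continuous map from an open Riemann surface to the sphere at infinity of $\mathbb H^3$ can be approximated, in the fine topology, by proper conformal immersions of constant mean curvature one (CMC-1). Hence the asymptotic Dirichlet problem for such immersions is solvable for every complex structure, every compactification and all continuous boundary data. We deduce that every open Riemann surface admits a proper CMC-1 face in de Sitter 3-space, answering a question of Castro-Infantes and Hidalgo.

## 1. Introduction

Identify Minkowski 4-space with the Hermitian matrices
$$\begin{pmatrix}x_0+x_3&x_1+ix_2\\ x_1-ix_2&x_0-x_3\end{pmatrix}.$$
Then $\mathbb H^3=\{\det=1,\ x_0>0\}$, and de Sitter space is $\mathbb S^3_1=\{\det=-1\}$. The map $x\mapsto (x_1,x_2,x_3)/x_0$ identifies $\mathbb H^3$ with the open unit ball of $\mathbb R^3$, whose boundary $S^2$ is the sphere at infinity.

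Riemann surfaces are assumed connected. A *null curve* is a holomorphic immersion $F:M\to \mathrm{SL}_2(\mathbb C)$ with $\det dF=0$. It is *nonflat* if it does not lie in an affine complex line. Put $J=\operatorname{diag}(1,-1)$. We use two representation theorems.

* $FF^*:M\to\mathbb H^3$ is a conformal CMC-1 immersion (Bryant [Br]).
* $FJF^*:M\to\mathbb S^3_1$ is a *CMC-1 face*, that is, a conformal spacelike CMC-1 surface with admissible singularities, provided that $|dF_{12}/dF_{11}|\not\equiv1$. Every simply connected CMC-1 face arises in this way (Fujimori [Fu, Proposition 1.7 and Theorem 1.9]).

### Previous results

Alarcón and Forstnerič [AF2] constructed proper conformal CMC-1 immersions into $\mathbb H^3$ of all bordered Riemann surfaces. Alarcón, Castro-Infantes and Hidalgo [ACH] obtained complete CMC-1 immersions, and weakly complete faces, for all open Riemann surfaces.

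Castro-Infantes and Hidalgo [CH] proved that every compact Riemann surface contains *some* Cantor set whose complement admits a proper conformal CMC-1 immersion into $\mathbb H^3$. They constructed *almost proper* faces on certain Cantor complements and on bordered surfaces. They asked whether every open Riemann surface admits a proper face [CH, Problem 1.3].

The strongest previous result I know of is due to Alarcón and Hidalgo [AH]. They prove that every open Riemann surface admits a proper null embedding into $\mathrm{SL}_2(\mathbb C)$, with approximation and interpolation, and hence a proper conformal CMC-1 immersion into $\mathbb H^3$. Outside the approximation set, their construction makes $\|F\|$ large but does not prescribe where on $S^2$ the surface accumulates. They note that the de Sitter problem remains open, even for bordered surfaces.

Prescribing the asymptotic boundary is a classical problem for mean curvature $|H|<1$; see [An, To, GS]. Those results do not cover $H=1$ and do not prescribe the complex structure.

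### New results

A *compact domain* will mean a connected, smoothly bounded compact subsurface. It is *Runge* if its complement has no relatively compact component.

**Theorem A.** *Let $M$ be an open Riemann surface, and let $\chi:M\to S^2$ and $\varepsilon:M\to(0,\infty)$ be continuous.*

1. *There is a proper nonflat null embedding $F:M\to\mathrm{SL}_2(\mathbb C)$ such that the proper conformal CMC-1 immersion $f=FF^*:M\to\mathbb H^3\subset\mathbb R^3$ satisfies*
$$|f(p)-\chi(p)|<\varepsilon(p)\qquad\text{for all }p\in M.$$
2. *Let $F_0$ be a null curve near a Runge compact domain $K$, and let $U$ be an open neighbourhood of $K$. Then $F_0$ can be approximated uniformly on $K$ by proper nonflat null embeddings of $M$ for which this inequality holds on $M\setminus U$.*

**Corollary B.** *Let $M$ be an open Riemann surface.*

1. *Let $\overline M$ be any compact Hausdorff space containing $M$ as a dense open subset. Every continuous map $\overline M\setminus M\to S^2$ extends to a continuous map $\overline M\to\mathbb H^3\cup S^2$ whose restriction to $M$ is a proper conformal CMC-1 immersion into $\mathbb H^3$.*
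2. *Every nonempty compact connected subset of $S^2$ is the full asymptotic boundary of a proper conformal CMC-1 immersion of $M$.*

Thus in the main theorem of [CH] one may take *any* Cantor set $C$, and the immersion may be required to extend continuously over $C$ with *any* continuous values $C\to S^2$. Likewise, any continuous boundary values can be prescribed on any compact bordered Riemann surface. Every open Riemann surface also has a proper conformal CMC-1 immersion whose asymptotic boundary is a single point.

**Theorem C.** *Every open Riemann surface $M$ admits a proper, weakly complete CMC-1 face $\psi:M\to\mathbb S^3_1$. Given a proper continuous function $h:M\to\mathbb R$, one can arrange that*
$$x_0(\psi)>h\ \text{ on }\{h\ge1\},\qquad x_0(\psi)<h\ \text{ on }\{h\le-1\}.$$
*Moreover, every CMC-1 face defined near a smoothly bounded closed disc $K\subset M$ is a uniform limit on $K$ of proper, weakly complete CMC-1 faces defined on $M$.*

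This solves [CH, Problem 1.3].

### Method

We work with the spinor form of the null curve equation (cf. [BPS]). Three ideas are adapted from earlier work: cutting a collar into thin sectors [AL], correcting periods by a finite-dimensional family [AF1], and adding a rapidly varying term to a spinor [AF2].

The new ingredient is Proposition 4.1. It controls the position of the surface on a whole sector after an exponentially large change of the spinor, including the transition zone where the change passes from small to large. Its proof uses asymptotic integration in the manner of Levinson [Le].

Besides standard function theory, we use the following two results.

* **Bishop–Mergelyan theorem** [Bi]. Let $S$ be a compact subset of an open Riemann surface $X$ such that $X\setminus S$ has no relatively compact component. Then every continuous function on $S$ that is holomorphic in its interior is a uniform limit of holomorphic functions on $X$.
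* **(AH)** [AH, Theorem 3.1]. A null curve near a Runge compact domain $K\subset M$ is a uniform limit on $K$ of injective nonflat null curves $M\to\mathrm{SL}_2(\mathbb C)$.

We need (AH) only to obtain injectivity and to start the proof of Theorem A(2).

## 2. Measuring closeness to a point at infinity

For $v,w\in\mathbb C^2$ put $v\wedge w=v_1w_2-v_2w_1$. For a matrix $F$, let $v\wedge F$ be the row vector obtained by applying $v\wedge$ to each column.

We identify $[v]\in\mathbb P^1$ with the point of $S^2$ determined by the Hermitian matrix $vv^*$. Then
$$\operatorname{dist}([v],[w])=\frac{|v\wedge w|}{|v||w|}$$
is half the Euclidean distance. For $F\in\mathrm{SL}_2(\mathbb C)$ and $\xi=[v]$ define
$$\beta(F,\xi)=\frac{|v\wedge F|}{|v|},\qquad \delta(F,\xi)=\frac{\beta(F,\xi)}{\|F\|},$$
where $\|F\|\ge1$ is the operator norm. Both are invariant under $(F,\xi)\mapsto(gFg',g\xi)$ for $g,g'\in\mathrm{SU}(2)$.

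**Lemma 2.1.**

* (a) $\delta(F,\xi')\le\delta(F,\xi)+\operatorname{dist}(\xi,\xi')$.
* (b) $\|F\|^{-2}\le\delta(F,\xi)\le\beta(F,\xi)$. The point $f=FF^*$ of the ball satisfies $|f-\xi|\le2\delta(F,\xi)$.
* (c) If $\delta(F,\xi)<1$, the largest eigenvalue of $FF^*$ is simple. Its eigenline $\xi_F$ satisfies $\operatorname{dist}(\xi_F,\xi)\le\delta(F,\xi)$ and $\beta(F,\xi_F)\le\delta(F,\xi)^{1/2}$.
* (d) For $\lambda>0$, let $D(\xi,\lambda)$ act as $\lambda$ on $\xi$ and as $\lambda^{-1}$ on $\xi^\perp$. Then $\beta(D(\xi,\lambda)F,\xi)=\beta(F,\xi)/\lambda$, and $\delta(D(\xi,\lambda)F,\xi)$ is nonincreasing in $\lambda$.

*Proof.* For unit representatives write $v'=cv+c'v^\perp$, where $|c|\le1$ and $|c'|=\operatorname{dist}(\xi,\xi')$. This gives (a).

For (b) and (c), invariance lets us assume $F=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda\ge1$, and $|v|=1$. Then
$$\beta^2=\lambda^2|v_2|^2+\lambda^{-2}|v_1|^2=x_0(1-f\cdot\xi),\qquad 2x_0=\lambda^2+\lambda^{-2}.$$
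Hence $\delta\ge\max(\lambda^{-2},|v_2|)$ and $|f-\xi|^2\le2(1-f\cdot\xi)\le4\delta^2$. If $\delta<1$, then $\lambda>1$, $\xi_F=[(1,0)]$ and $\beta(F,\xi_F)=\lambda^{-1}$. This proves (b) and (c).

For (d), take $\xi=[(1,0)]$. Then $\beta(F,\xi)$ is the norm of the second row of $F$, and
$$\delta(D(\xi,\lambda)F,\xi)=\beta(F,\xi)/\|\operatorname{diag}(\lambda^2,1)F\|.$$
The denominator is nondecreasing in $\lambda$. ∎

## 3. Null pairs

For $\sigma\in\mathbb C^2$ define
$$A(\sigma)=\begin{pmatrix}\sigma_1\sigma_2&-\sigma_1^2\\ \sigma_2^2&-\sigma_1\sigma_2\end{pmatrix},\qquad\text{so that}\quad A(\sigma)v=(v\wedge\sigma)\sigma .$$
The map $A$ is a double covering from $\mathbb C^2\setminus\{0\}$ onto the nonzero nilpotent matrices. It satisfies $g^{-1}A(\sigma)g=A(g^{-1}\sigma)$ for $g\in\mathrm{SL}_2(\mathbb C)$.

Fix a nowhere vanishing holomorphic 1-form $\theta$ on $M$. A *null pair* on a connected open set is a holomorphic map $(\sigma,F)$ into $\mathbb C^2\times\mathrm{SL}_2(\mathbb C)$ with
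$$dF=A(\sigma)F\,\theta. \tag{1}$$
It is *nonflat* if $\sigma\wedge d\sigma\not\equiv0$. It is *regular* if, in addition, $\sigma$ has no zeros. For a regular pair, $F$ is a nonflat null curve, since the column space $[\sigma]$ of $dF$ is nonconstant.

In this section $X$ is the interior of a compact domain in $M$. A *spine* of $X$ is a union $\Gamma\subset X$ of piecewise smooth simple loops $\gamma_1,\dots,\gamma_l$, meeting only at a base point $p_0$, such that $\Gamma\hookrightarrow X$ is a homotopy equivalence. For a disc, $\Gamma=\{p_0\}$.

For $\sigma\in C(\Gamma,\mathbb C^2)$, solve (1) along each loop with initial value $I$. The end values define a holomorphic map
$$\mathcal M:C(\Gamma,\mathbb C^2)\to\mathrm{SL}_2(\mathbb C)^l.$$
If $\sigma$ is holomorphic on $X$, the solutions of (1) are single-valued exactly when $\mathcal M(\sigma)=\mathbf 1$.

**Lemma 3.1.** *Let $\sigma\in C(\Gamma,\mathbb C^2)$ satisfy $\mathcal M(\sigma)=\mathbf 1$. Suppose that $\sigma$ extends holomorphically near $p_0$ with $\sigma\wedge d\sigma\not\equiv0$. Let $Z\subset X\setminus\Gamma$ be finite. Then there are holomorphic maps $\phi_1,\dots,\phi_{3l}:X\to\mathbb C^2$ vanishing on $Z$, and holomorphic functions $c_k$ near $\sigma$ in $C(\Gamma,\mathbb C^2)$ with $c_k(\sigma)=0$, such that*
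$$\mathcal M\Big(\tilde\sigma+\sum_kc_k(\tilde\sigma)\phi_k\Big)=\mathbf 1\qquad\text{for all }\tilde\sigma\text{ near }\sigma .$$

*Proof.* Choose a subarc of $\gamma_i\setminus\{p_0\}$ near $p_0$ on which $\sigma\wedge d\sigma\neq0$. Let $\Phi$ be the solution along $\gamma_i$ with initial value $I$, and put $s=\Phi^{-1}\sigma$. A variation $\phi$ supported in the subarc changes only the $i$-th component of $\mathcal M$, with derivative
$$\int DA(s)[\Phi^{-1}\phi]\,\theta .$$
The image of $DA(s)$ is the plane $\{Y\in\mathfrak{sl}_2:\operatorname{tr}(YA(s))=0\}$. Since $A(\sigma)\sigma=0$, we have $ds=\Phi^{-1}d\sigma$, so $s\wedge ds=\sigma\wedge d\sigma\ne0$. These planes are therefore not all equal, and they span $\mathfrak{sl}_2$. A linear functional annihilating all the integrals annihilates every plane, so it is zero. Thus $D\mathcal M(\sigma)$ is surjective.

Choose continuous $\phi_1,\dots,\phi_{3l}$ that it maps to a basis. Take a holomorphic function $\zeta$ on $X$ with zero set $Z$. Approximating $\phi_k/\zeta$ on $\Gamma$ by the Bishop–Mergelyan theorem, we may assume that each $\phi_k$ is holomorphic on $X$ and vanishes on $Z$. The implicit function theorem gives the $c_k$. ∎

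**Lemma 3.2.** *Let $(\sigma,F)$ be a regular pair near a compact domain $K$. Let $S$ be obtained from $K$ by attaching transversally either finitely many disjoint smooth arcs at one endpoint each, or one smooth arc at both endpoints. Suppose that $(\sigma,F)|_K$ is extended continuously to $S$, with (1) holding along the arcs. If $S\hookrightarrow X$ is a homotopy equivalence, then $(\sigma,F)$ is a uniform limit on $S$ of nonflat null pairs on $X$.*

*Proof.* Choose a spine in $S$ with $p_0\in\mathring K$. Approximate $\sigma$ on $S$ by the Bishop–Mergelyan theorem and correct the monodromy by Lemma 3.1. Solve (1) with the value $F(p_0)$ at $p_0$. The solutions converge uniformly on $S$, because all points of $S$ are joined to $p_0$ by paths in $S$ of bounded length. Nonflatness persists by the Cauchy estimates. ∎

**Lemma 3.3.** *Let $L\subset X$ be a compact domain. Every nonflat null pair on $X$ is a uniform limit on $L$ of pairs that are regular near $L$.*

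*Proof.* Let $Z$ be the finite zero set of $\sigma$ in $L$, and choose a spine avoiding $Z$. For small $v\in\mathbb C^2$, Lemma 3.1 shows that
$$\sigma_v=\sigma+v+\sum_kc_k(\sigma+v)\phi_k$$
has trivial monodromy. Its zeros in $L$ lie near $Z$. For $p\in Z$, the derivative $\partial_v\sigma_v(p)$ is the identity. So near $(p,0)$ the equation $\sigma_v(p')=0$ defines $v$ as a holomorphic function of $p'$. The small $v$ for which $\sigma_v$ has a zero in $L$ therefore form a set of measure zero. Let $v\to0$ outside this set. ∎

**Lemma 3.4.** *Let $\gamma\subset M$ be a smooth compact arc and let $\hat F:\gamma\to\mathrm{SL}_2(\mathbb C)$ be continuous. There is a continuous $\sigma:\gamma\to\mathbb C^2$, with any prescribed end values, and a solution $F$ of (1) along $\gamma$ that agrees with $\hat F$ at both endpoints and is as uniformly close to $\hat F$ as desired.*

*Proof.* For $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(1,1)$, the matrices $A(v_i)$ form a basis of $\mathfrak{sl}_2$. Hence every $g$ near $I$ is a product of three factors $\exp(c_iA(v_i))$, where $c_i\to0$ as $g\to I$.

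On any subarc we may take $\sigma=\zeta v_i$, where $\zeta$ is continuous, vanishes at the endpoints, and $\zeta^2\theta$ is $c_i$ times a probability density. Along this subarc the solution is multiplied on the left by $\exp(sc_iA(v_i))$, with $s$ running from $0$ to $1$. Thus any two nearby matrices can be joined, over any subarc, by a solution that stays near them and has $\sigma=0$ at the endpoints.

On two very short end subarcs of $\gamma$, interpolate $\sigma$ linearly between the prescribed values and $0$, and solve (1) from the end values of $\hat F$. Subdivide the rest of $\gamma$ finely and use the preceding construction on each piece. ∎

## 4. The main estimate

In this section $\theta=dt$, and a prime on a function denotes $d/dt$.

**Proposition 4.1.** *There is an absolute constant $C_*\ge1$ with the following property. Let*
$$P=\{t\in\mathbb C:-\ell<\operatorname{Re}t<\ell_1,\ |\operatorname{Im}t|<1\},\qquad \ell,\ell_1>0.$$
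*Let $\rho:P\to(0,\infty)$ be continuous, and let $u:P\to\mathbb C^2$ be holomorphic with $u\wedge u'=1$. Let $(\sigma,F)$ be a null pair on $P$ such that*
$$|u\wedge\sigma|<1,\qquad\beta(F,[u])<\rho\qquad\text{on }P\cap\{\operatorname{Re}t\le0\}.\tag{2}$$
*For $N\in\mathbb N$, let $(\sigma_N+Ne^{Nt}u,\ F_N)$ be null pairs on $P$. Assume that $\sigma_N\to\sigma$ locally uniformly on $P$, and that $F_N\to F$ locally uniformly on $P\cap\{\operatorname{Re}t<0\}$.*

*Then for every compact $Q\subset P$ and all sufficiently large $N$,*
$$\delta(F_N,[u])\le C_*\rho\quad\text{on }Q.$$

*Proof.* The letter $C$ denotes absolute constants. How large $N$ must be may depend on all the data, but never on the point of $Q$ under consideration.

We may assume that $Q$ is a closed rectangle, with sides parallel to the axes, whose interior meets the imaginary axis. Let $Q^+\subset P$ be another such rectangle containing $Q$ in its interior.

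Since $u\wedge u'=1$, we have $u''=qu$ with $q$ holomorphic. Suppressing the index $N$, write
$$\sigma_N=au+bu',\qquad F_N=uY_1+u'Y_2,\qquad\eta=e^{Nt},\qquad\tilde a=a+N\eta .$$
Here $Y_1=-u'\wedge F_N$ and $Y_2=u\wedge F_N$ are row vectors. The functions $a$ and $b=u\wedge\sigma_N$ converge uniformly on $Q^+$, together with each of their derivatives. Equation (1) reads $F_N'=(\tilde au+bu')(bY_1-\tilde aY_2)$, that is,
$$Y_1'=\tilde ab\,Y_1-(\tilde a^2+q)Y_2,\qquad Y_2'=(b^2-1)Y_1-\tilde ab\,Y_2. \tag{3}$$

Put $w=\rho|u|$. We shall prove that, for large $N$,
$$|Y_2|\le Cw+\frac CN|Y_1|\qquad\text{on }Q. \tag{4}$$
Since $|Y_1|\le|u'|\,\|F_N\|$ and $\|F_N\|\ge1$, this gives $\delta(F_N,[u])\le C\rho+C|u'|/(N|u|)$, which proves the proposition.

**Step 1: near the imaginary axis.** Fix $\Lambda\ge1$, independent of $N$, so large that:

* $|a|\le\Lambda$, $|q|\le\Lambda^2$ and $|u'\wedge F|<\Lambda w$ on $Q^+$;
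* the line $\operatorname{Re}t=-1/\Lambda$ meets $Q$;
* $|u\wedge\sigma|<1$ on $Q_0=Q^+\cap\{|\operatorname{Re}t|\le1/\Lambda\}$;
* $w(t_1)\le2w(t_2)$ whenever $t_1,t_2\in Q^+$ and $|t_1-t_2|\le2/\Lambda$.

For large $N$ we have $|b|\le1$ on $Q_0$. By (2) and the convergence of $F_N$, we also have
$$|Y_1|\le\Lambda w,\qquad|Y_2|\le w\qquad\text{on }Q^+\cap\{\operatorname{Re}t\le-1/\Lambda\}. \tag{5}$$

Traverse a horizontal segment of $Q_0$ from left to right. The function $m=\Lambda+N|\eta|$ increases, and $|\tilde a|\le m$, $|q|\le m^2$. By (3), the Lipschitz function $n=|Y_1|/m+|Y_2|$ has derivative at most
$$\big(|Y_1|+2m|Y_2|\big)+\big(2|Y_1|+m|Y_2|\big)=3mn$$
almost everywhere. The integral of $m$ up to the point $t$ is at most $2+|\eta(t)|$. Gronwall's inequality and (5) give
$$\frac{|Y_1|}{\Lambda+N|\eta|}+|Y_2|\le4e^{6+3|\eta|}\,w\qquad\text{on }Q_0. \tag{6}$$

**Step 2: diagonalisation.** Put $\tau=Nt$ and $r=\operatorname{Re}\tau$, so that $\eta=e^\tau$. A dot denotes $d/d\tau$. We work on $\Omega_N=\{\tau:\tau/N\in Q^+,\ r\ge0\}$.

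Let $V$ be the matrix with rows $V_1=Y_1/(N\eta)$ and $V_2=Y_2$. Then (3) becomes $\dot V=(\eta B+E_0)V$, where
$$B=\begin{pmatrix}b&-1\\b^2-1&-b\end{pmatrix},\qquad
E_0=\begin{pmatrix}-1+\frac{ab}N&-\frac{2a}N-\frac{a^2+q}{N^2\eta}\\[2pt]0&-\frac{ab}N\end{pmatrix}.$$
The matrix
$$T=\begin{pmatrix}-(b+1)&1\\-(b-1)&1\end{pmatrix}$$
satisfies $\det T=-2$ and $TB=JT$. Hence $Z=TV$ solves
$$\dot Z=(\eta J+E)Z,\qquad E=(TE_0+\dot T)T^{-1},\qquad\operatorname{tr}E=-1.$$
Write the diagonal part of $E$ as $E_{\rm d}=-\frac12I+\mu J$, and put
$$G=\frac12\begin{pmatrix}0&-E_{12}\\E_{21}&0\end{pmatrix},\qquad\text{so that}\quad JG-GJ=E_{\rm d}-E .$$
Wherever $I+G/\eta$ is invertible, the substitution $Z=(I+G/\eta)W$ gives
$$\dot W=\Big((\eta+\mu)J-\tfrac12I+R\Big)W,\qquad R=\frac1\eta\Big(I+\frac G\eta\Big)^{-1}\big(EG-GE_{\rm d}+G-\dot G\big). \tag{7}$$

Call a sequence of functions on $\Omega_N$ *tame* if it is bounded independently of $N$ and, for large $N$, is bounded by an absolute constant on $\{r\le N/\Lambda\}$. For large $N$, a tame sequence is bounded by $Ce^{r/4}$ on all of $\Omega_N$, because $e^{N/(4\Lambda)}\to\infty$.

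The functions $b$, $a/N$, $q/N^2$, $1/\eta$ and their first two $\tau$-derivatives are tame. The entries of $T^{\pm1}$, $E$, $G$ and $EG-GE_{\rm d}+G-\dot G$ are fixed polynomials in these, so they are tame too. Consequently there is an absolute constant $r_0$ such that, for large $N$ and $r\ge r_0$,
$$|b|+|\mu|\le Ce^{r/4},\qquad\|G/\eta\|+\|R\|\le Ce^{-3r/4}. \tag{8}$$
The constant in (8) is unchanged if $r_0$ is increased. We fix $r_0$ so large, in terms of that constant only, that for $r\ge r_0$ we have $\|G/\eta\|\le1/100$ and inequalities (9) and (10) below hold.

By (5) and (6), estimate (4) holds where $\operatorname{Re}t\le r_0/N$. It remains to treat a point $\tau_1=r_1+iy_1$ with $\tau_1/N\in Q$ and $r_1>r_0$.

**Step 3: a path of monotone growth.** For large $N$, the rectangle $\Pi=[r_0,r_1]+i[y_1-1,y_1+1]$ lies in $\Omega_N$. On $\Pi$ define
$$\varphi(\tau)=e^\tau+\int_{r_0+iy_1}^\tau\mu(s)\,ds .$$
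By (8), both $e^{-\tau}\varphi$ and $e^{-\tau}\dot\varphi$ differ from $1$ by at most $Ce^{-3r/4}$. By the choice of $r_0$, a branch of $\log\varphi$ satisfies
$$|\log\varphi-\tau|\le\tfrac14,\qquad|\dot\varphi/\varphi-1|\le\tfrac12\qquad\text{on }\Pi. \tag{9}$$

On each vertical segment of $\Pi$, the function $\operatorname{Im}\log\varphi$ is therefore strictly increasing and attains the value $\operatorname{Im}\log\varphi(\tau_1)$. Its level curve through $\tau_1$ is a graph $\gamma$ over $[r_0,r_1]$, with slope at most $1$ in absolute value. Orient $\gamma$ from its point $\tau_0$ on $r=r_0$ to $\tau_1$.

Along $\gamma$, the function $\varphi$ has constant argument and nonzero derivative. Hence $\operatorname{Re}\varphi$ is monotone along $\gamma$. By (8) and the choice of $r_0$,
$$\int_\gamma\|R\|\,|d\tau|\le\frac1{100}. \tag{10}$$

**Step 4: the estimate at $\tau_1$.** By (7), the matrix $\hat W=e^{\tau/2}W$ satisfies
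$$d\hat W=(J\,d\varphi+R\,d\tau)\hat W.$$
Label its rows $(\hat W_+,\hat W_-)=(\hat W_1,\hat W_2)$ if $\operatorname{Re}\varphi$ is nondecreasing along $\gamma$, and in the opposite order otherwise. Label the rows of $W$ in the same way.

Let $m_*=\max_\gamma(|\hat W_+|+|\hat W_-|)$. Apply variation of constants to $\hat W_-$ forwards from $\tau_0$, and to $\hat W_+$ backwards from $\tau_1$. All the exponential factors have modulus at most $1$. So on $\gamma$,
$$|\hat W_-|\le|\hat W_-(\tau_0)|+\frac{m_*}{100},\qquad|\hat W_+|\le|\hat W_+(\tau_1)|+\frac{m_*}{100}.$$
It follows that $m_*\le2\big(|\hat W_-(\tau_0)|+|\hat W_+(\tau_1)|\big)$, and then
$$|\hat W_-(\tau_1)|\le2|\hat W_-(\tau_0)|+\tfrac1{50}|\hat W_+(\tau_1)|. \tag{11}$$

At $\tau_0$ we have $|\eta|=e^{r_0}$ and $|b|\le1$. So for large $N$, (6) gives $|\hat W_-(\tau_0)|\le Cw(\tau_0/N)$. Moreover
$$w(\tau_0/N)\le2e^{r_1/2}\,w(\tau_1/N).$$
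If $r_1\le N/\Lambda$, this follows from the choice of $\Lambda$. Otherwise it holds for large $N$ because $\max_{Q^+}w/\min_{Q^+}w$ does not depend on $N$.

From now on all quantities are evaluated at $\tau_1$. Dividing (11) by $e^{r_1/2}$ gives
$$|W_-|\le Cw+\tfrac1{50}|W_+|.$$
On the other hand, $Z_2-Z_1=2V_1$ and $\|G/\eta\|\le1/100$, so
$$|W_+-W_-|\le2|V_1|+\tfrac1{100}\big(|W_+|+|W_-|\big).$$
Insert both bounds into $|W_+|+|W_-|\le2|W_-|+|W_+-W_-|$. This yields $|W_+|+|W_-|\le C(w+|V_1|)$, and hence $|Z_1|\le C(w+|V_1|)$.

Finally, $Y_2=Z_1+(b+1)V_1$ and $|V_1|=|Y_1|/(Ne^{r_1})$. By (8),
$$|Y_2|\le Cw+Ce^{r_1/4}|V_1|\le Cw+\frac CN|Y_1|.$$
This proves (4). ∎

## 5. Crossing a collar

We call a compact domain $L$ a *collar extension* of a compact domain $K\subset\mathring L$ if $L\setminus\mathring K$ is a disjoint union of annuli, each joining a component of $\partial K$ to a component of $\partial L$. Put $C_1=C_*+2$.

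**Proposition 5.1.** *Let $L\subset M$ be a collar extension of $K$, and let $(\sigma,F)$ be a regular pair near $K$. Let $\Theta:M\to\mathbb P^1$ and $\rho:M\to(0,\infty)$ be continuous, with $\beta(F,\Theta)<\rho$ on $\partial K$. Then $(\sigma,F)$ is a uniform limit on $K$ of regular pairs $(\tilde\sigma,\tilde F)$ near $L$ such that*
$$\delta(\tilde F,\Theta)<C_1\rho\qquad\text{on }L\setminus\mathring K.$$

*Proof.* We write the proof for connected $\partial K$. In general, the same construction is made simultaneously in every annulus.

Let $X^+$ be the interior of a collar extension of $L$. The annulus $X^+\setminus K$ has a conformal coordinate $z=s+iy$, with $0<s<s_3$ and $y\in\mathbb R/2\pi\mathbb Z$, such that $s\to0$ at $\partial K$. Choose $0<s_1<s_2<s_3$ so that:

* $(\sigma,F)$ is regular near $K'=K\cup\{s\le s_1\}\subset\mathring L$;
* $\beta(F,\Theta)<\rho$ on $K'\setminus\mathring K$;
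* $L\subset X:=K\cup\{s<s_2\}$.

Let $\mathcal A=\{s_1\le s\le s_2\}$, and let $\gamma_y\subset\mathcal A$ be the radial segment with angular coordinate $y$.

**Step 1: extension along radial segments.** Circle bundles over $\mathcal A$ are trivial, so there is a continuous $g:\mathcal A\to\mathrm{SU}(2)$ whose first column spans $\Theta$. Put
$$\hat F(s,y)=g(s,y)\operatorname{diag}(\lambda,\lambda^{-1})\,g(s_1,y)^{-1}F(s_1,y),\qquad\lambda=\frac{\rho(s_1,y)}{\rho(s,y)}.$$
Then $\hat F=F$ on $\partial K'$. By Lemma 2.1(d) and unitary invariance, $\beta(\hat F,\Theta)<\rho$ on $\mathcal A$.

For each $y_0$, Lemma 3.4 extends $(\sigma,F)|_{K'}$ continuously along $\gamma_{y_0}$ to a solution $(\sigma^{y_0},F^{y_0})$ of (1) with $\beta(F^{y_0},\Theta)<\rho$. For $y$ in a small closed interval around $y_0$, use on $\gamma_y$ the spinor
$$s\mapsto\sigma^{y_0}(s)+\sigma(s_1,y)-\sigma(s_1,y_0)$$
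and the initial value $F(s_1,y)$. By continuous dependence, the same strict inequality holds. Finitely many such intervals cover the circle.

By compactness, there are constants $H>0$ and $0<\kappa<\min_{\mathcal A}\rho$ with the following property. Every $\gamma_y$ carries a continuous extension $(\sigma^y,F^y)$ solving (1) such that, at each $p\in\gamma_y$,
$$|\sigma^y|^2|\theta/dz|<H,\qquad\beta(F^y(p),\xi)<\rho(p)\ \text{ whenever }\operatorname{dist}(\xi,\Theta(p))\le\kappa. \tag{12}$$

**Step 2: holomorphic targets with large derivative.** For a holomorphic map $\Xi$ into $\mathbb P^1$, let $\Xi^\#=|d\Xi/dz|/(1+|\Xi|^2)$. This quantity is invariant under rotations of $\mathbb P^1$.

Fix $y_0$. Approximate $\Theta|_{\gamma_{y_0}}$ by a smooth path, and rotate $\mathbb P^1$ so that this path omits $\infty$. The Weierstrass theorem gives a polynomial $\Xi_0(z)$ with $\operatorname{dist}(\Xi_0,\Theta)<\kappa/2$ on $\gamma_{y_0}$. For large real $k$, the map
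$$\Xi(z)=\Xi_0(z)+\tfrac\kappa4e^{ik(z-iy_0)}$$
satisfies
$$\operatorname{dist}(\Xi,\Theta)<\kappa,\qquad\Xi^\#>H \tag{13}$$
on $\gamma_{y_0}$, and hence on a neighbourhood of it.

By the Lebesgue number lemma, finitely many radial segments (at least two) cut $\mathcal A$ into closed sectors $D_j$, each of which has a holomorphic map $\Xi_j$ satisfying (13) near $D_j$.

Let $S$ be the union of $K'$ and these segments. Let $\alpha_j=D_j\cap S$, which consists of three sides of $D_j$. Extend $(\sigma,F)|_{K'}$ to $S$ by Step 1 and apply Lemma 3.2. We obtain a nonflat null pair on $X^+$, as close as we like to the original pair on $K$. We again denote it by $(\sigma,F)$.

Every point of $\partial K'$ is the initial point of some $\gamma_y$, so (12) applies there as well. By (12) and (13), for a close enough approximation we have
$$\beta(F,\Theta)<\rho\quad\text{on }S\setminus\mathring K, \tag{14}$$
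$$\beta(F,\Xi_j)<\rho,\qquad|\sigma|^2|\theta/dz|<\Xi_j^\#\quad\text{on }\alpha_j. \tag{15}$$

**Step 3: coordinates on the sectors.** Mark the two endpoints of $\alpha_j$ and two further points of $\partial D_j\setminus\alpha_j$. The resulting quadrilateral is conformally a rectangle. So there is a conformal map
$$t_j:\mathring D_j\to P_j=\{-\ell<\operatorname{Re}t<\ell_j,\ |\operatorname{Im}t|<1\}$$
that extends to a homeomorphism of the closures and takes $\alpha_j$ onto the left side. After horizontal translations, we may take $\ell>0$ so small that $\ell_j>0$ and (15) holds wherever $\operatorname{Re}t_j\le0$.

On $\mathring D_j$ write $\theta=\omega_j^2\,dt_j$. Then $(\omega_j\sigma,F)$ is a null pair for the form $dt_j$. Since $\Xi_j$ has no critical points and $\mathring D_j$ is simply connected, we can write $\Xi_j=[u_j]$ with $u_j\wedge du_j/dt_j=1$. Then $|u_j|^{-2}=\Xi_j^\#\,|dz/dt_j|$, so
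$$|u_j\wedge\omega_j\sigma|^2\le\frac{|\sigma|^2|\theta/dz|}{\Xi_j^\#}<1\qquad\text{where }\operatorname{Re}t_j\le0.$$
Thus hypothesis (2) holds on each $P_j$.

**Step 4: the deformation.** For $c>-\ell$, the subset $\{\operatorname{Re}t_j\ge c\}$ of $\mathring D_j$ is closed in $X$. Indeed, its closure meets $\partial D_j$ only on the circle $s=s_2$. Hence the sets
$$X_0=X\setminus\bigcup_j\{\operatorname{Re}t_j\ge0\},\qquad X_1=X\setminus\bigcup_j\{\operatorname{Re}t_j\ge-\ell/2\},\qquad X_2=\bigcup_j\mathring D_j$$
are open. We have $X=X_1\cup X_2$, and $X_0$ is connected and contains $K$.

Define $g_N=Ne^{Nt_j}u_j/\omega_j$ on $\mathring D_j$. Then $g_N\to0$ locally uniformly on $X_1\cap X_2$. Since $H^1(X,\mathcal O)=0$, the difference map
$$\mathcal O(X_1)\oplus\mathcal O(X_2)\to\mathcal O(X_1\cap X_2)$$
is a continuous surjection of Fréchet spaces, and so it is open. We can therefore write $g_N=g_N^1-g_N^2$ on $X_1\cap X_2$, where $g_N^i\in\mathcal O(X_i)^2$ tends to $0$ locally uniformly.

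The maps $\sigma+g_N^1$ on $X_1$ and $\sigma+g_N+g_N^2$ on $X_2$ define a holomorphic map $X\to\mathbb C^2$. These maps converge to $\sigma$ locally uniformly on $X_0$. Apply Lemma 3.1 with a spine in $K$. It removes their monodromy by corrections that tend to $0$ locally uniformly on $X$. Solving (1) with the value $F(p_0)$ at the base point, we get null pairs $(\tilde\sigma_N,F_N)$ on $X$, for large $N$, such that:

* $(\tilde\sigma_N,F_N)\to(\sigma,F)$ locally uniformly on $X_0$;
* $\omega_j\tilde\sigma_N-Ne^{Nt_j}u_j\to\omega_j\sigma$ locally uniformly on $\mathring D_j$.

The set $Q_j=L\cap\{\operatorname{Re}t_j\ge-\ell/2\}$ is compact in $\mathring D_j$. For large $N$, Proposition 4.1, Lemma 2.1(a) and (13) give
$$\delta(F_N,\Theta)\le C_*\rho+\kappa<C_1\rho\qquad\text{on }Q_j.$$
The closure of the rest of $L\setminus\mathring K$ is a compact subset of $X_0$. On it $\delta(F,\Theta)<2\rho$, by (13), (14) and the validity of (15) for $\operatorname{Re}t_j\le0$. The same inequality therefore holds there for $F_N$ when $N$ is large.

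For large $N$ the pair $(\tilde\sigma_N,F_N)$ is nonflat. Lemma 3.3 makes it regular near $L$ while preserving these strict inequalities. ∎

Put $C_2=C_1+1$.

**Corollary 5.2.** *Let $L$ be a collar extension of $K$, let $(\sigma,F)$ be a regular pair near $K$, let $\chi:M\to\mathbb P^1$ be continuous, and let $\nu>0$.*

1. *$(\sigma,F)$ is a uniform limit on $K$ of regular pairs $(\tilde\sigma,\tilde F)$ near $L$ with $\delta(\tilde F,\chi)<\nu$ on $\partial L$.*
2. *If $\delta(F,\chi)<\lambda^2$ on $\partial K$ for some $0<\lambda\le1/2$, one can also arrange that $\delta(\tilde F,\chi)<C_2\lambda$ on $L\setminus\mathring K$.*

*Proof.* For (1), apply Proposition 5.1 with $\Theta=\chi$ and with $\rho$ large on $\partial K$ and smaller than $\nu/C_1$ on $\partial L$.

For (2), Lemma 2.1(c) shows that near $\partial K$ the continuous map $\xi_F$ satisfies $\operatorname{dist}(\xi_F,\chi)<\lambda^2$ and $\beta(F,\xi_F)<\lambda$. Using a cutoff function, interpolate between $\xi_F$ and $\chi$ along shortest spherical arcs. This gives a continuous $\Theta:M\to\mathbb P^1$ with $\Theta=\xi_F$ on $\partial K$, $\Theta=\chi$ on $\partial L$, and $\operatorname{dist}(\Theta,\chi)<\lambda^2$ everywhere.

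Choose $0<\rho\le\lambda$ with $\rho=\lambda$ on $\partial K$ and $\rho<\nu/C_1$ on $\partial L$. Now apply Proposition 5.1 and Lemma 2.1(a). ∎

## 6. Proofs of the main results

### Proof of Theorem A

After decreasing $\varepsilon$, we may assume that it tends to $0$ at infinity. In case (1) put $U=\varnothing$. We shall construct an injective null curve $F$, belonging to a regular pair on $M$, such that
$$\delta(F,\chi)\le\varepsilon/3\qquad\text{on }M\setminus U. \tag{16}$$
In case (2) we may assume that $U$ is relatively compact. By Lemma 2.1(b), (16) gives $|f-\chi|<\varepsilon$ and $\|F\|^2\ge3/\varepsilon$ outside $U$. So $F$ and $f$ are proper.

We use an exhaustion $K_1\Subset K_2\Subset\cdots$ of $M$ by Runge compact domains in which $K_{n+1}$ is a regular neighbourhood of a set $S_n$. Here $S_n$ is either $K_n$, or $K_n$ with one arc attached transversally at both endpoints. Such an exhaustion can be started from any Runge compact domain: take an exhaustion by Runge compact domains and decompose the successive differences into handles. Connectedness lets us dispense with 0-handles, and the Runge property with 2-handles.

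Choose $0<\lambda_n\le1/2$ with $C_2\lambda_n<\frac13\min_{K_{n+1}}\varepsilon$. We construct regular pairs $(\sigma_n,F_n)$ near $K_n$ satisfying
$$\delta(F_n,\chi)<\lambda_n^2\ \text{ on }\partial K_n,\qquad\delta(F_n,\chi)<\varepsilon/3\ \text{ on }K_n\setminus U. \tag{17}$$

**Start in case (1).** Fix any $\theta$. First choose $K_2$ to be a closed disc; this lets us choose $\lambda_1$. Take $p_0\in\mathring K_2$ and a local coordinate $z$ at $p_0$. Solve (1) near $p_0$ with $\sigma_1=(1,z)$ and an initial value satisfying $\delta(F_1(p_0),\chi(p_0))<\lambda_1^2$. Such a value exists by Lemma 2.1(d). Then (17) holds on a small closed disc $K_1$ around $p_0$.

**Start in case (2).** By (AH), we may assume that $F_0$ is a nonflat null curve on $M$. The column spaces of $dF_0$ form a holomorphic line bundle, which has a nowhere vanishing section $\sigma_0$ because $M$ is open. Then $dF_0\,F_0^{-1}=A(\sigma_0)\theta$ for a nowhere vanishing holomorphic 1-form $\theta$, which we now fix. Choose a collar extension $K_1\subset U$ of $K$, continue the exhaustion, and apply Corollary 5.2(1) with $\nu=\lambda_1^2$.

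**Inductive step.** If $S_n=K_n$, apply Corollary 5.2 with $\lambda=\lambda_n$ and $\nu=\lambda_{n+1}^2$.

Suppose that $S_n=K_n\cup\gamma$. Extend $F_n|_{K_n}$ continuously over $\gamma$. Multiply the extension on the left by $D(\chi,\lambda)$, where $\lambda\ge1$ is a continuous function on $\gamma$ that equals $1$ at the endpoints and is large outside small neighbourhoods of them. By Lemma 2.1(b),(d), this gives a continuous extension with $\delta(\cdot,\chi)<\lambda_n^2$ on $\gamma$.

Lemmas 3.4 and 3.2 now give a nonflat null pair on $\mathring K_{n+1}$ that is close to $(\sigma_n,F_n)$ on $K_n$ and has $\delta(\cdot,\chi)<\lambda_n^2$ on $S_n\setminus\mathring K_n$. This inequality persists on $K'\setminus\mathring K_n$ for a thin regular neighbourhood $K'$ of $S_n$. By Lemma 3.3 we may assume that the pair is regular near $K'$. Since $K_{n+1}$ is a collar extension of $K'$, Corollary 5.2 applies with $\lambda=\lambda_n$ and $\nu=\lambda_{n+1}^2$.

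In both cases we obtain a regular pair near $K_{n+1}$ that satisfies (17) for $n+1$ and is arbitrarily close to $(\sigma_n,F_n)$ on $K_n$.

**Injectivity and the limit.** After each step, apply (AH) on a slightly larger domain to make $F_n$ injective near $K_n$. By the Cauchy estimates, the new map $dF_n\,F_n^{-1}/\theta$ is close to the old one. It therefore lifts through the covering $A$ to a spinor close to $\sigma_n$. So we still have a regular pair satisfying (17).

Every pair sufficiently close to $(\sigma_n,F_n)$ on $K_n$ is regular near $K_{n-1}$ and has injective second component on $K_{n-1}$. Choose the successive errors so small that, for each $n$, the sum of all later errors stays within this tolerance. The pairs then converge to a regular pair $(\sigma,F)$ on $M$ with $F$ injective, and (17) gives (16). In case (2), the total error on $K$ can be made arbitrarily small. ∎

### Proof of Corollary B

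Choose $\varepsilon$ tending to $0$ at infinity in $M$.

(1) By Tietze's theorem, extend the boundary map to a continuous $\Phi:\overline M\to\mathbb R^3$. Since $M$ has real dimension $2$, smoothing and transversality give a map $\Phi_1:M\to\mathbb R^3\setminus\{0\}$ with $|\Phi_1-\Phi|<\varepsilon$. Then $\chi=\Phi_1/|\Phi_1|$ extends continuously to $\overline M$ with the prescribed boundary values. So does the immersion given by Theorem A.

(2) Let $\mathcal C\subset S^2$ be the given set. Its open $1/n$-neighbourhood is path connected. It therefore contains a loop, based at a fixed point of $\mathcal C$, that passes within $1/n$ of every point of $\mathcal C$. Concatenating these loops gives a path $c:[0,\infty)\to S^2$ whose cluster set at infinity is $\mathcal C$. Apply Theorem A to $\chi=c\circ h$, where $h:M\to[0,\infty)$ is continuous and proper. ∎

### Proof of Theorem C

Choose a continuous $\chi:M\to S^2$ equal to $(0,0,\pm1)$ on $\{\pm h\ge1\}$. The proof of Theorem A, specifically (16), gives a regular pair $(\sigma,F)$ on $M$ with $F$ proper and
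$$\delta(F,\chi)<\frac1{4(1+|h|)}.$$
By Lemma 2.1(b), the Minkowski coordinates of $FF^*$ satisfy $x_0\ge\|F\|^2/2>2(1+|h|)$ on $M$, and $\pm x_3/x_0>1/2$ on $\{\pm h\ge1\}$. Hence
$$\pm x_3(FF^*)>1+|h|\qquad\text{on }\{\pm h\ge1\}. \tag{18}$$

The transpose $\Psi=F^{\mathsf T}$ is also a proper null curve. By (1), $d\Psi_{12}/d\Psi_{11}=\sigma_2/\sigma_1$, which is nonconstant. So $\psi=\Psi J\Psi^*$ is a CMC-1 face. Its time coordinate is
$$x_0(\psi)=\tfrac12\operatorname{tr}\big(F^{\mathsf T}J\overline F\big)=\tfrac12\operatorname{tr}\big(J\,\overline{FF^*}\big)=x_3(FF^*).$$
Thus (18) gives the stated inequalities. Since $h$ is proper, so is $\psi$.

Weak completeness [FRUYY, Definition 1.3] means completeness of the lift metric. Up to a constant factor, this is the pullback by $\Psi$ of a right-invariant Hermitian metric on $\mathrm{SL}_2(\mathbb C)$. It is complete because $\Psi$ is a proper immersion.

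For the last assertion, write the given face near $K$ as $\Psi_0J\Psi_0^*$ with $\Psi_0$ a null curve. Repeat the argument using Theorem A(2) with $F_0=\Psi_0^{\mathsf T}$ and a relatively compact $U$. Then (18) holds outside $U$, which suffices for properness. ∎

## 7. Two limits on further improvement

The immersions into $\mathbb H^3$ cannot in general be embeddings. By do Carmo and Lawson [dCL], a properly embedded constant mean curvature surface whose asymptotic boundary is one point is a horosphere.

Also, Corollary B has no de Sitter analogue, even for constant boundary data on the disc.

**Proposition 7.1.** *If $\psi$ is a proper CMC-1 face on the unit disc, then $\psi/\operatorname{tr}\psi$ has no limit as $|z|\to1$.*

*Proof.* Write $\psi=aa^*-bb^*$, where $a,b$ are the columns of a null lift. Since $\psi$ is proper and the disc has one end, $\operatorname{tr}\psi$ tends to $+\infty$ or to $-\infty$. We treat the first case; in the second, interchange the roles of $a$ and $b$. Then $|a|^2\ge\operatorname{tr}\psi\to\infty$.

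A limit of $\psi/\operatorname{tr}\psi$ would have trace $1$ and determinant $0$, so it would equal $vv^*$ for a unit vector $v$. The unit row vector $n=(-a_2,a_1)/|a|$ satisfies $n\psi n^*=-|a|^{-2}$. Hence $nv\to0$, which means that $[a]\to[v]$ as $|z|\to1$.

By Schwarz reflection and the identity theorem, the meromorphic function $[a]$ is constant. After left multiplication by a constant element of $\mathrm{SU}(2)$, the lift is therefore triangular, with diagonal entries $\zeta$ and $\zeta^{-1}$, where $|\zeta|=|a|$. The null condition reads $(d\zeta/\zeta)^2=0$. So $|a|$ is constant, a contradiction. ∎
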